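\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Hy}{\mathcal{H}}

\title{Shatter functions with real growth exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  For real $k\ge 1$, we ask how small one value $f(m)$ of a shatter function has to be to force $f(n)=O(n^k)$. We determine the threshold up to an additive constant whenever $k$ is not a Liouville number, and up to $o(\log m)$ for every $k$. For irrational $k$, the previous error term, due to Bukh and Goaoc, had order $\sqrt m$.
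\end{abstract}

\section{Introduction}

Let $\F$ be a \emph{set system}, that is, a family of subsets of some set $X$. Its \emph{shatter function} counts the ways in which members of $\F$ can meet a set of a given size:
\[
  f_\F(m)=\max_{Y\subseteq X,\ \abs{Y}=m}\ \abs{\{F\cap Y: F\in\F\}}.
\]
By the lemma of Sauer~\cite{sauer}, Shelah~\cite{shelah}, and Vapnik and Chervonenkis~\cite{vc}, the single inequality $f_\F(m)<2^m$ gives $f_\F(n)=O(n^{m-1})$. Smaller values of $f_\F(m)$ give smaller exponents. For a real number $k\ge1$, let $t_k(m)$ be the largest integer for which $f_\F(m)\le t_k(m)$ forces $f_\F(n)=O(n^k)$.

Bukh and Goaoc~\cite{bg} proved that $t_k(m)\sim sm$ as $m\to\infty$, where $s\ge 2$ is determined by
\begin{equation}\label{eq:ks}
  k=\sum_{j=0}^{t}\frac{s-2^j}{s-1}=t+1-\frac{2^{t+1}-t-2}{s-1},\qquad t\in\mathbb Z,\quad 2^t\le s\le 2^{t+1}.
\end{equation}
Throughout the paper $k$ and $s$ are related in this way. Thus $s$ increases with $k$, we have $t-1<k\le t+1$, and $s=2^{k+1}-k-1$ when $k$ is an integer. The error term in~\cite{bg} is bounded for rational $k$, but it has order $\sqrt m$ for every irrational $k$.

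\paragraph{New results.}

We show that the error is bounded for almost all exponents. For an integer $j$, let $q_j(s)$ be the least denominator of a fraction in the interval $(s,s+2^{-j}]$. With logarithms to base $2$, put
\[
  B_m(s)=\sum_{0\le j\le \log m}\frac1{q_j(s)},\qquad B(s)=\sum_{j\ge0}\frac1{q_j(s)}.
\]
The second series is a one-sided variant of Brjuno's sum~\cite{brjuno}.

\begin{theorem}\label{t:real}
  For every real $k\ge1$ and every integer $m\ge k+1$,
  \[
    sm-s\bigl(16k+8B_m(s)+85\bigr)\ \le\ t_k(m)\ \le\ sm-(s-1)(k/2-1).
  \]
\end{theorem}

\begin{corollary}\label{c:main}
  Let $k\ge 1$ be real.
  \begin{enumerate}
  \item[(a)] If $k$ is not a Liouville number, then $t_k(m)=sm+O_k(1)$. This covers all algebraic $k$, and all $k$ outside a set of Hausdorff dimension zero.
  \item[(b)] For every $k$ we have $t_k(m)=sm+o(\log m)$ as $m\to\infty$.
  \item[(c)] If $s$ is rational with denominator $q$, then $t_k(m)=sm+O\bigl(2^k(k+\log q)\bigr)$ for $m\ge k+1$, with an absolute implied constant.
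  \end{enumerate}
\end{corollary}
\begin{proof}
  If $s$ has denominator $q$, then $q_j(s)\ge 2^j/q$, so $B(s)\le\log q+3$. This gives (c). If $k$ is irrational and not Liouville, then by~\eqref{eq:ks} the same holds for $s$. Then $q_j(s)$ grows exponentially in $j$, and (a) follows. Part (b) holds because $q_j(s)\to\infty$ for every $s$.
\end{proof}

The upper bound of Theorem~\ref{t:real} comes from a random complex (Section~\ref{s:upper}). The main work is the lower bound (Section~\ref{s:lower}). In~\cite{bg}, a dense subcomplex is built from copies of one rooted tree. The number of roots grows with the denominator of $s$, and each root adds to the error. We instead build the subcomplex in rounds that follow the Euclidean algorithm, so that the roots used in later rounds add very little. This gives the next theorem.

\begin{theorem}\label{t:rational}
  Let $s\ge2$ be rational and let $m\ge1$ be an integer. For every set system $\F$,
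  \[
    f_\F(m)\le sm-s\bigl(16k+4B(s)+80\bigr)\quad\implies\quad f_\F(n)=O(n^k).
  \]
\end{theorem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:real}]
  Let $s'\le s$ be the largest fraction with denominator at most $m$, so that $s'\ge2$ and $s'm>sm-1$. Let $N=\lfloor\log m\rfloor+1$. Fractions in $(s',s]$ have denominators above $m$, whereas $q_j(s)\le2^j\le m$ for $0\le j<N$. Hence $q_j(s')\ge q_j(s)$ for these $j$, and the first $N$ terms of $B(s')$ sum to at most $B_m(s)$. So do the next $N$ terms, by monotonicity. The remaining terms sum to at most $\sum_{j\ge2N}m2^{-j}\le1$. Thus $B(s')\le2B_m(s)+1$. Since $t_k(m)$ is nondecreasing in $k$, Theorem~\ref{t:rational} for $s'$ gives $t_k(m)\ge sm-2-s(16k+8B_m(s)+84)$.
\end{proof}

Our bounds do not determine $t_k(m)$ exactly, and we do not know whether the error is bounded at all Liouville exponents. Removing $B_m(s)$ from Theorem~\ref{t:real} would show, on taking $s=3-1/m$, that every large graph with $n^{3/2-\varepsilon(m)}$ edges has $m$ vertices spanning $2m-O(1)$ edges. This is close to a conjecture of Shapira and Tyomkyn~\cite{st}, which implies the Brown--Erd\H os--S\'os conjecture up to an additive constant.

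\paragraph{Related work.}

For integer $k$, Cheong, Goaoc and Nicaud~\cite{cgn} proved $t_k(m)\ge2^k(m-k+1)-1$. The lower bounds of Bukh and Goaoc~\cite{bg} fall short of $sm$ by $2^{4k}$ for integer $k$, by $3qs^2\log s$ for rational $s$ with denominator $q$, and by $10s\sqrt{m\log s}$ in general. Their upper bound is $sm+s-1$. They also give an explicit constant in $O(n^k)$, which we do not. See~\cite{ams} for the case where $m$ grows with $n$, and~\cite{lmr} for a survey.

Our proof uses several earlier ideas. Balanced rooted structures go back to Bukh and Conlon~\cite{bc}. The case $j=0$ of Proposition~\ref{p:step} is a version of the operation of subdividing edges and adding two hubs, from the proof of the rational exponents conjecture found by GPT-6 Astra and presented in~\cite{rational}. The doubling in Lemma~\ref{l:double} adapts a construction of Janzer, Methuku, Milojevi\'c and Sudakov~\cite{jmms}, and the use of sunflowers in Lemma~\ref{l:embed} follows~\cite{cgls,jmms}. Conditionally independent copies are a standard device~\cite{zy,szegedy}. Our deficiency is Hrushovski's predimension, and a related Diophantine series appears in his construction of a pseudoplane~\cite{hrushovski}.

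\section{A random complex}\label{s:upper}

A \emph{(simplicial) complex} is a set system that contains all subsets of its members, which are called \emph{faces}. We modify the random complex of~\cite{bg} by letting the probability of a face depend on its size. The next lemma gives the upper bound of Theorem~\ref{t:real}.

\begin{lemma}\label{l:upper}
  Let $k\ge1$ and $m\ge k+1$, and put $z=\lfloor(s-1)(m-k/2+1)\rfloor+1$. There is a set system $\F$ with $f_\F(m)\le z+m$ and $f_\F(n)\ne O(n^k)$.
\end{lemma}
\begin{proof}
  Let $t=\lfloor\log s\rfloor$ and $\theta=t+1-k\in(0,2)$. For $2\le j\le t+1$, select each $j$-subset of $[n]$ independently with probability $n^{-\alpha_j}$, where $\alpha_j=(m-j+\theta)/z>0$. Call a $(t+1)$-set \emph{full} if all its subsets of size at least $2$ are selected. There are $\theta(s-1)$ such subsets, and their average size is at least $(t+1)/2=(k+\theta)/2$. So a set is full with probability $n^{-\gamma}$, where
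  \[
    \gamma\le\theta(s-1)(m-k/2+\theta/2)/z<\theta .
  \]

  Call a nonempty family of selected sets \emph{bad} if its union has $v\le m$ elements and it has at least $zv/m$ members. Call a full set \emph{spoiled} if it contains a member of largest size of some bad family. Condition on a given set being full. There are $O(n^{v-j})$ candidate families that could spoil it and have union of size $v$ and largest member of size $j$. Since $\alpha_j$ decreases with $j$, each of them is entirely selected with conditional probability at most
  \[
    n^{\gamma-\alpha_jzv/m}\le n^{\gamma-v+j-\theta}.
  \]
  Hence a full set is spoiled with probability $O(n^{\gamma-\theta})=o(1)$, and some outcome has $\Omega(n^{k+\theta-\gamma})$ unspoiled full sets. Their subsets form a complex that contains no bad family.

  Let $\F$ be the disjoint union of these complexes over all large $n$. Any $m$ vertices span fewer than $z$ faces of size at least $2$, so $f_\F(m)\le (z-1)+m+1$.
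\end{proof}

\section{Proof of Theorem~\ref{t:rational}}\label{s:lower}

As in~\cite{bg}, we begin by passing to complexes.

\begin{lemma}[Alon~\cite{alon}, Frankl~\cite{frankl}]
  If $\F$ is a set system on a finite set $X$, then some complex $\Co\subseteq2^X$ satisfies $\abs{\Co}=\abs{\F}$ and $f_\Co\le f_\F$.
\end{lemma}

Fix $s$, $k$ and $m$ as in Theorem~\ref{t:rational}, and choose $t$ with $2^t<s\le2^{t+1}$. We may assume that $m>16k+80$, since otherwise no set system satisfies the hypothesis. Suppose that $f_\F(n)\ne O(n^k)$. Applying the lemma to restrictions of $\F$, we get a sequence of complexes $\Co$ with $f_\Co(m)\le f_\F(m)$ and $\abs{\Co}/n^k\to\infty$, where $n\ge m$ is the number of vertices of $\Co$. All limits below are taken along this sequence. Our goal is a lower bound on $f_\F(m)$.

The \emph{deficiency} of a set $Y$ of vertices of a complex is $\delta(Y)=s\abs{Y}-e(Y)$, where $e(Y)$ counts the nonempty faces inside $Y$. We write $\delta(Y/R)=\delta(Y\cup R)-\delta(R)$, and $Y+v$ for $Y\cup\{v\}$. The deficiency is submodular:
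\[
  \delta(Z/Y)\le\delta(Z/Y\cap Z).
\]
Equality holds if $Y$ and $Z$ are \emph{separated}, meaning that every face inside $Y\cup Z$ lies in $Y$ or in $Z$.

\subsection{Balanced rooted sets and shatter functions}

A \emph{rooted set} is a pair $(U,R)$ of vertex sets with $R\subsetneq U$. Its \emph{cost} is $\delta(U/R)$. It is \emph{balanced} if $\delta(Y)\ge\delta(U)$ whenever $R\subsetneq Y\subseteq U$. For a balanced rooted set, submodularity gives
\begin{align}
  \delta(Y\cup U)&\le\delta(Y) &&\text{if } Y\cap U\supsetneq R,\label{eq:fill}\\
  \delta(Y/Y\cap R)&\ge\delta(U/R) &&\text{if } Y\subseteq U\text{ and }Y\not\subseteq R.\label{eq:leave}
\end{align}

\begin{lemma}\label{l:glue}
  Let $U_1$ and $U_2$ be separated, with intersection $S$. Let $(U_1,R_1)$ be balanced, and let $R_2\subseteq U_2$ satisfy $R_2\cap S=R_1\cap S$. Then $(U_1\cup U_2,R_1\cup R_2)$ has cost
  \[
    \beta=\delta(U_1/R_1)+\delta(U_2/S)-\delta(R_2/R_2\cap S).
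  \]
  It is balanced provided that
  \begin{enumerate}
  \item[(a)] $\delta(Y/R_2)\ge\beta$ whenever $R_2\subsetneq Y\subseteq U_2$, and
  \item[(b)] $\delta(Y)\ge\delta(U_2)$ whenever $R_2\cup S\subseteq Y\subseteq U_2$.
  \end{enumerate}
  In particular, if $R_2=U_2$, then it is balanced and has the same cost as $(U_1,R_1)$.
\end{lemma}
\begin{proof}
  For $Y\subseteq U_1\cup U_2$ we have $\delta(Y)=\delta(Y\cap U_1)+\delta(Y\cap U_2/Y\cap S)$, which gives the cost. Let $Y\supsetneq R_1\cup R_2$. If $Y\cap U_1=R_1$, then $\delta(Y/R_1\cup R_2)=\delta(Y\cap U_2/R_2)\ge\beta$ by (a). Otherwise $\delta(Y)\ge\delta(Y\cup U_1)\ge\delta(U_1\cup U_2)$ by~\eqref{eq:fill} and (b).
\end{proof}

We find subcomplexes of $\Co$ as images of random maps. A \emph{pattern} is a fixed finite complex $H$ together with, for each $\Co$ in the sequence, a random map $\xi$ from the vertices of $H$ to those of $\Co$ that sends faces to faces. The pattern is \emph{injective} if $\xi$ is injective with probability tending to $1$. For vertex sets $Y,R$ of $H$, let $p(\cdot\mid\cdot)$ be the conditional probability mass function of the restriction $\xi_Y$ given $\xi_R$, and define the random variable
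\[
  I(Y/R)=-\log p(\xi_Y\mid\xi_R).
\]
It obeys the chain rule $I(Y\cup Z/R)=I(Y/R)+I(Z/R\cup Y)$.

For sequences of real random variables, write $X\succ X'$ if $\Pr[X>X'+M]\to1$ for every constant $M$. Write $X\succeq X'$ if $\limsup\Pr[X<X'-M]$ tends to $0$ as $M\to\infty$. These relations can be added and chained like $>$ and $\ge$. We need two facts.
\begin{enumerate}
\item[(I1)] If, with probability tending to $1$, $\xi_Y$ lies in a set of at most $N$ values that is determined by $\xi_R$, then $I(Y/R)\preceq\log N$.
\item[(I2)] If $R\subseteq R'$, then $I(Y/R')\preceq I(Y/R)$.
\end{enumerate}
The first holds because $N$ values of probability below $2^{-M}/N$ have total probability below $2^{-M}$. The second follows from Markov's inequality, as $2^{I(Y/R')-I(Y/R)}$ has expectation at most $1$.

To \emph{copy} a rooted set $(U,R)$ of a pattern, add a new vertex $v^*$ for each $v\in U\setminus R$, put $v^*=v$ for $v\in R$, and add the face $\sigma^*$ for each face $\sigma\subseteq U$. Sample $\xi_{U^*}$ from the conditional law of $\xi_U$ given $\xi_R$, conditionally independently of the old values of $\xi$. Then $U^*$ carries the same complex and the same law as $U$, and the deficiency of the whole pattern increases by $\delta(U/R)$. We call this number the cost of the copy. The copy is \emph{admissible} if $(U,R)$ is balanced, $\delta(U/R)\ge0$ and $I(U/R)\succ0$.

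Admissible copies need not preserve injectivity, but the next lemma shows that this does no harm.

\begin{lemma}\label{l:embed}
  Suppose that admissible copies of total cost at most $K$ turn an injective pattern with $r\le m$ vertices into a pattern with more than $m$ vertices. Then $f_\F(m)>sm-2sr-2K$.
\end{lemma}
\begin{proof}
  It suffices to find, in some $\Co$, a set of between $m-r$ and $m$ vertices with deficiency at most $sr+2K$.

  Call a copy of $(U,R)$ \emph{spread} if $I(v/R)\succ0$ for all $v\in U\setminus R$. Spread copies preserve injectivity. Indeed, for an old vertex $u$, the probability that $\xi(v^*)=\xi(u)$ and $I(v^*/R)>M$ is at most $2^{-M}$.

  Let the $j$th copy add $h_j$ vertices, and put $m_j=r+h_1+\dots+h_j$. Take the largest $i\ge0$ such that $m_i\le m$ and the first $i$ copies are spread. Since $h_j\le m_{j-1}$ for all $j$, induction on $i$ shows that for each $0\le x\le m_i$ some subsequence of $h_1,\dots,h_i$ has its sum in $[x-r,x]$. Make the first $i$ copies, and then repeat those in this subsequence. We get an injective pattern $H_x$ with between $m_i+x-r$ and $m_i+x$ vertices, and with deficiency at most $sr+2K$. If $m_{i+1}>m$, then $x=m-m_i$ is less than $m_i$, and an injective image of $H_x$ is the set we want.

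  Otherwise the next copy, of $(U,R)$ say, is not spread. Choose $v\in U\setminus R$ for which $I(v/R)\succ0$ fails. As $I(U/R)\succ0$, the chain rule shows that $I(U/R+v)\preceq0$ fails too. An \emph{embedding} of $U$ is an injective map into $\Co$ that sends faces to faces. For $R+v\subseteq Y\subsetneq U$, call an embedding \emph{heavy at $Y$} if there are $2m$ embeddings that agree with it on $Y$ and map $U\setminus Y$ to pairwise disjoint sets, called \emph{petals}. Call it \emph{light} if it is heavy at no such $Y$.

  For $R+v\subseteq Y\subseteq U$, only $O(1)$ light embeddings take prescribed values on $Y$. This is clear for $Y=U$, and we use downward induction. A maximal family of such embeddings with disjoint images of $U\setminus Y$ has fewer than $2m$ members. Every embedding being counted sends some vertex of $U\setminus Y$ into one of these images, and the induction hypothesis applies to each of the $O(1)$ ways of doing so.

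  By (I1), the probability that $\xi_U$ is light therefore does not tend to $1$. So, along a subsequence, $\xi_U$ is heavy at a fixed $Y$ with probability bounded away from $0$. Write $m-m_i=p\abs{U\setminus Y}+x$ with $0\le x<\abs{U\setminus Y}\le m_i$. In some outcome, $\xi$ is injective on $H_x$ and $\xi_U$ is heavy at $Y$. At least $m\ge p$ petals avoid the image of $H_x$, and we add $p$ of them to this image. Each increases the deficiency by at most $\delta(U/Y)$, which is at most $0$ because $(U,R)$ is balanced.
\end{proof}

\subsection{Construction of bridges of small cost}

Fix a deterministic number $\lambda=\lambda(\Co)\ge0$, to be chosen in Section~\ref{s:first}, and define the \emph{surplus}
\[
  g(Y/R)=I(Y/R)-\lambda\,\delta(Y/R).
\]
Call $Y$ and $Z$ \emph{free} if they are separated and $\xi_Y,\xi_Z$ are conditionally independent given $\xi_{Y\cap Z}$. By (I2),
\begin{equation}\label{eq:free}
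  g(Z/Y)\preceq g(Z/Y\cap Z)\ \text{ for separated $Y,Z$, with equality if they are free.}
\end{equation}
After $(U,R)$ is copied, $U^*$ is free from every old set that contains $R$.

A \emph{junction of type $(a,b)$}, where $a>b\ge0$, is a vertex set $E$ of a pattern together with two or three subsets $P_i$, any two of which meet in the same set $A$, such that
\begin{enumerate}
\item[(J1)] each $(P_i,A)$ is balanced of cost $a$, and each $(E,P_i)$ is balanced of cost $b$;
\item[(J2)] $g(E/P_i)\succ0$ and $g(E/P_i)\succ g(P_j/A)$ for all $i\ne j$.
\end{enumerate}
Copying $(E,P_i)$ is then admissible. A junction with two subsets is a \emph{bridge}. For example, let $s>2$, $(a,b)=(s-1,s-2)$ and $\lambda=(\log n)/a$. A random edge of a regular graph on $n$ vertices, with its two endpoints, is a bridge of type $(a,b)$ if the degree exceeds $n^{b/a}$ by a factor tending to infinity.

The following proposition performs a block of steps of the subtractive Euclidean algorithm, at a cost that is logarithmic in the length of the block.

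\begin{proposition}\label{p:step}
  Suppose that a pattern contains a bridge of type $(a,b)$ with $b>0$. Write $a=\ell b+c$, where $\ell\ge1$ is an integer and $0<c\le b$. Let $j\ge0$ be an integer with $(2j+1)c\le b$, and assume that $j=0$ or $\ell\ge2$. Then admissible copies of total cost at most $8a+4b\log\max(j,1)$ produce a bridge of type $\bigl(b-2jc,\ b-(2j+1)c\bigr)$.
\end{proposition}

We keep this notation in the three lemmas that precede the proof. The bridge is $(E;P_1,P_2)$, and $A=P_1\cap P_2$.

We can replace the edges of any tree $T$ by copies of the bridge. For an initial edge $uv$ put $E_{uv}=E$, $P_u=P_1$ and $P_v=P_2$. To add an edge $vw$ next to an edge $uv$ already treated, copy $(E_{uv},P_v)$ and put $E_{vw}=E_{uv}^*$ and $P_w=P_u^*$. Each new edge costs $b$. Let $E_T$ be the union of the sets $E_{uv}$, and let $\Lambda_T$ be the union of the sets $P_u$ over the leaves $u$. Every face inside $E_T$ lies in some $E_{uv}$, and
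\begin{equation}\label{eq:tree}
  g(E_T/A)=\sum_{uv}g(E_{uv}/A)-\sum_v(\deg v-1)\,g(P_v/A).
\end{equation}
This notation, these facts and the next lemma apply equally to every subtree with at least one edge. A \emph{spider} is a tree made of three paths, its \emph{legs}, with a common endpoint.

\begin{lemma}\label{l:tree}
  We have $g(E_T/A)\succ\sum_u g(P_u/A)$, where the sum is over the leaves. If $T$ is a path with $\ell+1$ edges, then $(E_T,\Lambda_T)$ is balanced of cost $b-c$. If $T$ is a spider with $2\ell+1$ edges and legs of length at most $\ell$, then $(E_T,\Lambda_T)$ is balanced of cost $b-2c$.
\end{lemma}
\begin{proof}
  Orient $T$ away from a leaf. By~\eqref{eq:tree}, $g(E_T/A)-\sum_u g(P_u/A)$ is a sum with one term for each oriented edge $vw$. This term is $g(E_{vw}/P_v)-g(P_w/A)$ if $w$ is a leaf, and $g(E_{vw}/P_v)$ otherwise. The first claim now follows from (J2).

  In the other two claims $T$ has $\tau\in\{2,3\}$ leaves, no two of them adjacent. So $\delta(\Lambda_T/A)=\tau a$, while $\delta(E_T/A)$ is $a$ plus $b$ for each edge. This gives the costs. Let $\Lambda_T\subsetneq Y\subseteq E_T$. By~\eqref{eq:fill} we may enlarge $Y$, without increasing $\delta(Y)$, until each $Y\cap P_v$ is $A$ or $P_v$, and $Y\cap E_{vw}\supsetneq P_v$ implies $E_{vw}\subseteq Y$. Let $F$ be the forest induced by the vertices $v$ with $P_v\subseteq Y$. We have
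  \[
    \delta(Y/A)=\sum_{vw}\delta(Y\cap E_{vw}/A)-\sum_{v\in F}(\deg_T v-1)\,a .
  \]
  An edge contributes $a+b$ to the first sum if both its ends are in $F$, and $a$ if just one is. An edge with no end in $F$ contributes $0$ if $Y\cap E_{vw}=A$, and otherwise at least $b$, by~\eqref{eq:leave}. Let $h$ count the edges of this last kind together with the edges of $F$, and let $F$ have $\kappa$ components. Then
  \[
    \delta(Y/\Lambda_T)\ge(\kappa-\tau)a+hb .
  \]
  If $\kappa\ge\tau$, this is at least $b$, as $Y\ne\Lambda_T$. If $\kappa=1$, then $Y=E_T$. If $\kappa=2$ and $\tau=3$, then $F$ joins two leaves, so $h\ge\ell+1$ and $\delta(Y/\Lambda_T)\ge b-c$. In each case $\delta(Y)\ge\delta(E_T)$.
\end{proof}

A set $G$ is \emph{grown from $E$} if it consists of $E$ and the vertices created by a sequence of copies, each of which involves only vertices of $E$ or vertices created earlier in that sequence. Then $G$ is free from every older set that contains $E$. An \emph{anchor} on $(E,P_1)$ is a balanced rooted set $(G,R)$ such that $G$ is grown from $E$, $R\cap E=P_1$ and $g(G/R)\succ0$. The \emph{trivial} anchor is $(E,P_1)$ itself.

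\begin{lemma}\label{l:anchors}
  Let $T$ have two or three leaves $u_i$, whose neighbours $v_i$ are distinct and have degree $2$. After building $E_T$, grow an anchor $(G_i,R_i)$ on each $(E_{u_iv_i},P_{u_i})$, and put
  \[
    E'=E_T\cup\bigcup_iG_i,\qquad A'=\bigcup_iR_i,\qquad P_i'=A'\cup G_i .
  \]
  Then any two of the sets $P_i'$ meet in $A'$, each $(P_i',A')$ is balanced with the same cost as $(G_i,R_i)$, and the sets $E',P_i',A'$ satisfy \emph{(J2)}.
\end{lemma}
\begin{proof}
  Let $T^\circ$ be $T$ without its leaves. The sets $G_i$ meet pairwise in $A$, we have $R_i\cap E_{T^\circ}=A$, and every face inside $E'$ lies in $E_{T^\circ}$ or in some $G_i$. So $G_i$ and $A'$ are separated, with intersection $R_i$, and Lemma~\ref{l:glue} gives the claim about $(P_i',A')$. Likewise each $R_i$ is separated from any union of the others.

  By~\eqref{eq:free}, \eqref{eq:tree} and Lemma~\ref{l:tree} for $T^\circ$,
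  \[
    g(E'/A)=g(E_{T^\circ}/A)+\sum_i g(G_i/P_{v_i})\succ\sum_i g(G_i/A),\qquad g(A'/A)\preceq\sum_i g(R_i/A).
  \]
  Writing $\gamma_i=g(G_i/R_i)$, we get $g(E'/A')\succ\sum_i\gamma_i$. Also $g(P_i'/A')\preceq\gamma_i$ by~\eqref{eq:free}. Hence $g(E'/P_i')\succ\sum_{l\ne i}\gamma_l$, and (J2) follows because every $\gamma_l\succ0$.
\end{proof}

\begin{lemma}\label{l:double}
  If $j\ge1$, then admissible copies of total cost at most $3a+2b\log j$ produce an anchor of cost $b-2jc$ on $(E,P_1)$.
\end{lemma}
\begin{proof}
  Recall that $\ell\ge2$ here. Build a spider $T$ with legs of lengths $2,\ell,\ell$ and leaves $u_1,u_2,u_3$, starting from $E_{u_1v_1}=E$ and $P_{u_1}=P_1$. This costs $(2\ell+1)b\le3a$. Put $\Lambda=\Lambda_T$ and $Z_i=\Lambda\cup E_{u_iv_i}$. By Lemma~\ref{l:tree} for $T-u_i$, and Lemma~\ref{l:glue} with $U_2=R_2=E_{u_iv_i}$, each $(E_T,Z_i)$ is balanced of cost $b-2c$. Together with Lemma~\ref{l:anchors} for trivial anchors, this shows that $(E_T;Z_1,Z_2,Z_3)$ is a junction of type $(b,b-2c)$.

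  Let $J=\lfloor\log j\rfloor$ and $\beta_i=b-2^{i+1}c$, so that $\beta_i\ge0$ for $i\le J$. Put $X_i=Z_2$ for even $i$ and $X_i=Z_1$ for odd $i$. We construct sets $U_0\subseteq\dots\subseteq U_J$ and $R_i,S_i\subseteq U_i$ with the following properties.
  \begin{enumerate}
  \item[(i)] Any two of $R_i,S_i,X_i$ meet in $\Lambda$, and $X_{i+1}\subseteq S_i$.
  \item[(ii)] Both $(U_i,R_i)$ and $(U_i,S_i)$ are balanced of cost $\beta_i$.
  \item[(iii)] If $Z\in\{Z_1,Z_2\}$ and $Z\subsetneq Y\subseteq U_i$, then $\delta(Y/Z)\ge\beta_i$.
  \item[(iv)] $g(U_i/R_i)\succ\max\{0,g(Z_1/\Lambda),g(Z_2/\Lambda)\}$ and $g(U_i/S_i)\succ\max\{0,g(X_i/\Lambda)\}$.
  \end{enumerate}
  They hold for $U_0=E_T$, $R_0=Z_3$ and $S_0=Z_1$.

  Assume (i)--(iv) for some $i$. Let $(U,R)$ be balanced of cost $\beta\le\beta_i$, with $U\supseteq U_i$ and $R\cap S_i=\Lambda$. The \emph{$i$th move} makes an admissible copy of $(U_i,S_i)$ and replaces $(U,R)$ by $(U\cup U_i^*,\,R\cup X_i^*)$. By Lemma~\ref{l:glue}, the new rooted set has cost $\beta+\beta_i-b=\beta-2^{i+1}c$. It is balanced, since (iii) gives condition (a) of that lemma and (ii) gives condition (b). By~\eqref{eq:free} and (iv),
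  \begin{equation}\label{eq:move}
    g(U\cup U_i^*/R\cup X_i^*)\succeq g(U/R)+g(U_i^*/S_i)-g(X_i^*/\Lambda)\succeq g(U/R).
  \end{equation}

  For $i<J$, apply the $i$th move to $(U_i,R_i)$, and put
  \[
    U_{i+1}=U_i\cup U_i^*,\qquad R_{i+1}=R_i\cup X_i^*,\qquad S_{i+1}=R_i^*\cup X_i .
  \]
  Property (i) follows from $U_i\cap U_i^*=S_i$ and $X_{i+2}=X_i$. We have just checked (ii) and (iv) for $R_{i+1}$. They follow for $S_{i+1}$ by exchanging $U_i$ and $U_i^*$, which preserves the faces and the law of $\xi$ on $U_{i+1}$ and fixes $X_{i+1}\subseteq S_i$. For (iii), write
  \[
    \delta(Y/Z)=\delta(Y\cap U_i/Z)+\delta(Y\cap U_i^*/Y\cap S_i).
  \]
  The first term is $0$ if $Y\cap U_i=Z$, and at least $\beta_i$ otherwise. The second is $0$ if $Y\subseteq U_i$, and at least $\beta_i$ otherwise, by~\eqref{eq:leave}. As $Y\ne Z$, the sum is at least $\beta_i\ge\beta_{i+1}$.

  Finally, start from $(U_J,R_J)$ and apply the $i$th move once for each $i<J$ such that $2^i$ occurs in the binary expansion of $j$. This is possible because the current root always meets $U_i$ in $R_i$. The result $(G,R)$ is balanced of cost $b-2jc$, and $g(G/R)\succ0$ by~\eqref{eq:move}. Also $R\cap E=Z_3\cap E=P_1$. We made at most $2J$ moves, and the copy in each of them costs at most $b$.
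\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:step}]
  Build a path $T$ with $\ell+2$ edges, at cost $(\ell+1)b\le2a$. On its two end edges grow anchors $(G_1,R_1)$ and $(G_2,R_2)$ of cost $b-2jc$. They are trivial if $j=0$, and come from Lemma~\ref{l:double} otherwise. The total cost of the copies is as claimed. In the notation of Lemma~\ref{l:anchors}, and by symmetry, it remains to show that $(E',P_1')$ is balanced of cost $b-(2j+1)c$.

  By Lemma~\ref{l:tree}, $(E_{T-u_1},P_{v_1}\cup P_{u_2})$ is balanced of cost $b-c$. By the last sentence of Lemma~\ref{l:glue}, so is $(E_T\cup G_1,G_1\cup P_{u_2})$. Apply that lemma again to this rooted set and $(G_2,R_2)$, with $S=E_{u_2v_2}$. The result is $(E',P_1')$, and its cost is
  \[
    (b-c)+\delta(G_2/R_2)-\delta(E_{u_2v_2}/P_{u_2})=b-(2j+1)c .
  \]
  Conditions (a) and (b) hold because $(G_2,R_2)$ is balanced of cost $b-2jc$ and $S\not\subseteq R_2$.
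\end{proof}

We now iterate the proposition. This is where $B(s)$ enters.

\begin{lemma}\label{l:euclid}
  Let $d\ge0$ be an integer, and let $b_0\in[0,2^d)$ be the remainder of $s$ modulo $2^d$. From a bridge of type $(2^d+b_0,b_0)$, admissible copies of total cost at most $2^d(48+4d+4B(s))$ produce a bridge of type $(a,0)$ for some $a$.
\end{lemma}
\begin{proof}
  Put $c_0=2^d$. Suppose that we have a bridge of type $(c_i+b_i,b_i)$ with $0<b_i<c_i$. Write
  \[
    c_i+b_i=\ell b_i+c_{i+1},\quad 0<c_{i+1}\le b_i,\qquad b_i=hc_{i+1}+b_{i+1},\quad 0\le b_{i+1}<c_{i+1},
  \]
  with integers $\ell\ge2$ and $h\ge1$. Apply Proposition~\ref{p:step} with $j=j_i=\lfloor(h-1)/2\rfloor$, and, if $h$ is even, once more with $j=0$. We get a bridge of type $(c_{i+1}+b_{i+1},b_{i+1})$ at cost at most $24c_i+4b_i\log\max(j_i,1)$. Since $c_{i+1}\le\min(b_i,c_i-b_i)\le c_i/2$, the terms $24c_i$ sum to at most $48\cdot2^d$. As $s$ is rational, we eventually reach $b_i=0$.

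  To bound the other terms, define integers by $x_0=1$, $y_0=0$, $y_{i+1}=y_i+(\ell-1)x_i$ and $x_{i+1}=x_i+hy_{i+1}$. By induction, $b_i-x_is$ and $c_i+y_is$ are integers, and
  \[
    x_ic_i+y_ib_i=x_ic_{i+1}+y_{i+1}b_i=2^d .
  \]
  So $s+c_{i+1}/y_{i+1}$ is a fraction with denominator $y_{i+1}$, and $1\le y_{i+1}\le2^d/b_i$. Hence $b_i\le2^d/q_p(s)$ for every integer $p$ with $2^{-p}\ge c_{i+1}$. If $j_i\ge1$, then $c_i>2j_ic_{i+1}$, so the interval $[c_{i+1},c_i)$ contains at least $\log j_i$ of the numbers $2^{-p}$. These intervals are disjoint and lie below $2^d$. Therefore
  \[
    \sum_i b_i\log\max(j_i,1)\le2^d\sum_{p>-d}\frac1{q_p(s)}\le2^d\bigl(d+B(s)\bigr).\qedhere
  \]
\end{proof}

\subsection{The first bridge}\label{s:first}

So far we have not used that $\Co$ has many faces. We use it now to start the iteration.

\begin{lemma}\label{l:first}
  Suppose that, for some $h\le t+1$, the number of $h$-element faces of $\Co$ divided by $n^k$ tends to infinity. After passing to a subsequence, there are an integer $0\le d<t$, a choice of $\lambda$, and an injective pattern with at most $2t+3$ vertices, from which admissible copies of total cost at most $(4t+7)s$ produce a bridge of type $(2^d+b_0,b_0)$. Here $b_0$ is the remainder of $s$ modulo $2^d$.
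\end{lemma}
\begin{proof}
  \emph{Step 1: a dense graph in a link.}
  Let $\Hy_0$ be the hypergraph of $h$-element faces on the vertex set $V_0$ of $\Co$. Suppose that $i\le h-2$ and that $\Hy_i$ is a nonempty $(h-i)$-uniform hypergraph on $V_i$. Repeatedly delete vertices of degree below the fixed threshold $\abs{\Hy_i}/\abs{V_i}$. A nonempty hypergraph survives, on a set $W_i\subseteq V_i$. Let $\Gamma_i$ be the graph on $W_i$ formed by the pairs inside surviving hyperedges. Let $v_i$ be a vertex of minimum degree in $\Gamma_i$, and let $V_{i+1}$ be its neighbourhood. Let $\Hy_{i+1}$ consist of the surviving hyperedges through $v_i$, with $v_i$ removed.

  Put $\sigma_i=\{v_0,\dots,v_{i-1}\}$. Then $\sigma_i+x$ is a face for every $x\in V_i$, and $\sigma_i+x+y$ is a face for every edge $xy$ of $\Gamma_i$. Put $L_i=\log\abs{V_i}$ for $i<h$, and $L_i=0$ for $h\le i\le t$. Let $\lambda_i=L_i/(s-2^i)$ and $\mu=\max_{i\le t}\lambda_i$. Since $\abs{\Hy_{i+1}}\ge\abs{\Hy_i}/\abs{V_i}$, we have $\sum_iL_i\ge\log\abs{\Hy_0}$. By~\eqref{eq:ks},
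  \begin{equation}\label{eq:excess}
    \sum_{i=0}^t(s-2^i)(\lambda_i-\lambda_0)=\sum_{i=0}^tL_i-k\log n\to\infty .
  \end{equation}
  In particular $\mu-\lambda_0\to\infty$. Pass to a subsequence on which each $\mu-\lambda_i$ is bounded or tends to infinity, and let $d+1$ be the first index for which it is bounded. Then $0\le d<t$ and $\lambda_{d+1}-\lambda_d\to\infty$. So $d+1<h$, and the minimum degree $\abs{V_{d+1}}$ of $\Gamma_d$ tends to infinity. Define
  \[
    L=\log\abs{W_d},\qquad w=L-L_{d+1},\qquad \lambda=L/(s-2^d)\le\lambda_d .
  \]
  Then
  \begin{equation}\label{eq:w}
    2^d\lambda-w=(s-2^{d+1})(\lambda_{d+1}-\lambda)\to\infty .
  \end{equation}
  Put $\Delta_i=(s-2^i)\mu-L_i\ge0$. From $L_0\ge L_{d+1}$ we get $\Delta_0\le(2^{d+1}-1)\mu+O(1)$. Together with~\eqref{eq:excess} this gives, for large $n$,
  \begin{equation}\label{eq:Delta}
    \sum_{i=0}^t\Delta_i\le k\Delta_0\le(t+1)2^{d+1}\mu .
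  \end{equation}

  \emph{Step 2: many vertices with a large common link.}
  We find a set $Q$ of at most $2t$ vertices, a complex $\mathcal L$ on $Q$ that has $\sigma_d$ as a face, and a set $W\subseteq W_d\setminus Q$, such that $\sigma+x\in\Co$ for all $\sigma\in\mathcal L$ and $x\in W$, and
  \begin{equation}\label{eq:cheap}
    s-(4t+7)2^d\le\abs{\mathcal L}\le s-2^d,\qquad \log\abs{W}-w\to\infty .
  \end{equation}
  If $s<(4t+8)2^d$, take $Q=\sigma_d$, $\mathcal L=2^Q$ and $W=W_d$. Otherwise let $N$ be the largest multiple of $2^d$ not exceeding $s-(4t+6)2^d$. Its binary expansion is $N=2^p+\sum_{i\in J}2^i$, where $d<p\le t$ and $J\subseteq\{d,\dots,p-1\}$. As $L_i-L_{i+1}\le2^i\mu+\Delta_{i+1}$, inequality~\eqref{eq:Delta} gives
  \[
    L_p-\sum_{i\in J}(L_i-L_{i+1})\ge(s-N)\mu-2\sum_{i=0}^t\Delta_i\ge2^{d+1}\mu .
  \]
  In particular $L_p\to\infty$ and $p<h$.

  Start with $W=V_p$ and treat each $i\in J$ in turn. Every vertex of $W$ has at least $\abs{V_{i+1}}-2t\ge\abs{V_{i+1}}/2$ neighbours in $\Gamma_i$ that are outside $\sigma_p$ and have not been chosen yet. So we can choose such a vertex $z_i$ that is adjacent in $\Gamma_i$ to at least a fraction $\abs{V_{i+1}}/(2\abs{V_i})$ of $W$. Replace $W$ by this part. At the end $\log\abs{W}\ge2^{d+1}\mu-t$, while $w\le2^d\mu$ by~\eqref{eq:w}. Let $\mathcal L$ consist of all subsets of $\sigma_p$ and of the sets $\sigma_i+z_i$ for $i\in J$, and let $Q$ be its vertex set. Then $\abs{\mathcal L}=N$, and~\eqref{eq:cheap} holds.

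  \emph{Step 3: the bridge.}
  Let $j=\lfloor s/2^d\rfloor-2\ge0$, so that $b_0=s-(j+2)2^d$. By~\eqref{eq:w},
  \begin{equation}\label{eq:b0}
    L-(j+1)w\succ\lambda b_0 .
  \end{equation}
  Our pattern has vertex set $Q+x+y+z$. Its faces are the subsets of $\sigma+x$ for $\sigma\in\mathcal L$, of $\sigma_d+x+y$, and of $\sigma_d+y+z$. Up to isomorphism this complex does not depend on $\Co$. The map $\xi$ is the identity on $Q$, and $\xi(x),\xi(y),\xi(z)$ is a simple random walk in $\Gamma_d$ started uniformly in $W$. If $j=0$, we omit $x$ and take $\xi(y)$ uniform in $W_d$. The pattern is injective, since $\abs{W}$ and the minimum degree of $\Gamma_d$ tend to infinity. By (I1) and the minimum degree condition, $I(y/Q),I(z/Q)\preceq L$, and each step of the walk contributes at least $L-w$ to $I$.

  We use the following consequence of the chain rule and (I2). Suppose that $\xi(x_1),\dots,\xi(x_i)$, with $i\ge1$, are conditionally independent given $\xi_{R+v}$. If $I(v/R)\preceq L$ and $I(v/R+x_l)\succeq L-w$ for each $l$, then
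  \begin{equation}\label{eq:star}
  \begin{split}
    I(v/R+x_1+\dots+x_i)&\succeq I(v/R)+\sum_l\bigl(I(x_l/R+v)-I(x_l/R)\bigr)\\
    &=\sum_l I(v/R+x_l)-(i-1)I(v/R)\ \succeq\ L-iw .
  \end{split}
  \end{equation}

  If $j\ge1$, make $j-1$ copies of $(Q+x+y,\,Q+y)$. A rooted set with one vertex outside its root is always balanced, and $I(x/Q+y)\succeq\log\abs{W}-w\succ0$. The cost $s-\abs{\mathcal L}-2^d$ lies between $0$ and $(4t+6)2^d$. So the copies are admissible, and they cost at most $(4t+6)s$ in total. Let $Q'$ consist of $Q$, $x$ and the copies of $x$. If $j=0$, let $Q'=Q$. In both cases $I(y/Q')\succeq L-jw$, by~\eqref{eq:star} or by uniformity. Hence
  \begin{equation}\label{eq:y}
    I(y/Q'+z)=I(y/Q')+I(z/Q'+y)-I(z/Q')\succeq I(y/Q')-w\succ\lambda b_0 .
  \end{equation}

  The rooted set $(Q'+y+z,\,Q'+z)$ has cost $b_0$, and by~\eqref{eq:y} copying it is admissible. Copy it $j$ times, at total cost $jb_0\le s$, and let $A$ consist of $Q'$ and the $j$ new vertices. Put $P_1=A+y$, $P_2=A+z$ and $E=A+y+z$. There are $(j+1)2^d$ faces through $y$ inside $P_1$, as many through $z$ inside $P_2$, and $2^d$ faces through both $y$ and $z$. So (J1) holds with $(a,b)=(2^d+b_0,b_0)$.

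  It remains to check (J2). Conditional independence gives $I(E/P_2)=I(y/Q'+z)$, so $g(E/P_2)\succ0$ by~\eqref{eq:y}. Applying~\eqref{eq:star} with $v=z$ and $R=Q'$ to $y$ and its $j$ copies, and then~\eqref{eq:b0}, we get $g(E/P_1)\succ0$. Finally $I(P_1/A)\preceq I(y/Q')$, so~\eqref{eq:y} and~\eqref{eq:w} give
  \[
    g(E/P_1)-g(P_2/A)=g(E/P_2)-g(P_1/A)\succeq2^d\lambda-w\succ0 .\qedhere
  \]
\end{proof}

\subsection{Completing the proof}

We must show that $f_\F(m)>sm-s(16k+4B(s)+80)$. Recall that $t<k+1$.

\paragraph{Case 1.}
In some $\Co$, a face of size $t+1$ lies in at least $m$ faces of size $t+2$. The union of $m-t-1$ of them has $m$ vertices and spans at least $2^{t+1}(m-t)\ge s(m-t)$ faces, which is enough.

\paragraph{Case 2.}
Otherwise every face of size $t+1$ lies in at most $2^m$ faces. So the faces of size at most $t+1$ form a constant fraction of $\Co$, and the hypothesis of Lemma~\ref{l:first} holds along a subsequence. Apply Lemma~\ref{l:first} and then Lemma~\ref{l:euclid}. From an injective pattern with $r\le2t+3\le m$ vertices we reach a bridge $(E;P_1,P_2)$ of type $(a,0)$. Since $d\le t-1$ and $2^d<s/2$, the total cost is at most
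\[
  (4t+7)s+2^d\bigl(48+4d+4B(s)\bigr)\le s\bigl(6t+29+2B(s)\bigr)=:K .
\]
Now copy $(E,P_1)$ another $m$ times. These copies are admissible and cost nothing, and the resulting pattern has more than $m$ vertices. By Lemma~\ref{l:embed},
\[
  f_\F(m)>sm-2sr-2K\ge sm-s\bigl(16t+4B(s)+64\bigr)\ge sm-s\bigl(16k+4B(s)+80\bigr).
\]
This proves Theorem~\ref{t:rational}.

\end{document}
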